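\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\def\lie#1{\mathfrak{#1}}
\def\Hom{\operatorname{Hom}}
\def\het{\operatorname{ht}}
\def\ord{\operatorname{ord}}
\def\ch{\operatorname{ch}}
\def\cK{\mathcal K}
\def\bk{\mathbf k}
\def\bm{\mathbf m}
\def\endd{\hfill$\diamond$}

\begin{document}
\title[Truncated Weyl Modules and Kostant's Cascade]{Truncated Weyl Modules, Fusion Products,\\ and Kostant's Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be any finite-dimensional simple Lie algebra. We determine the grading of the fusion product of two arbitrary irreducible $\lie g$-modules. On the Parthasarathy--Ranga Rao--Varadarajan multiplicity space, the fusion filtration is the filtration by kernels of powers of one nilpotent element, the sum of the negative root vectors of Kostant's cascade. We also bound the graded multiplicity of $V(\nu)$ in the truncated Weyl module $W_2(\lambda)$ by an explicit polynomial, and prove equality when $\lambda$ satisfies linear lower bounds in terms of $\nu$. This formula applies whether or not $W_2(\lambda)$ is a fusion product of irreducible modules. In the same kind of range, and in a further range for each Levi subalgebra, we prove E.~Feigin's conjectural presentation of two-factor fusion products and graded Schur positivity. The proofs do not depend on the type of $\lie g$.
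\end{abstract}

\maketitle

\section{Introduction}

Local Weyl modules, introduced by Chari and Pressley \cite{CP}, are the universal finite-dimensional highest-weight modules for the current algebra $\lie g[t]$ of a simple Lie algebra $\lie g$. Their characters are known because they are fusion products, in the sense of Feigin and Loktev \cite{FL}, of fundamental Weyl modules. Their counterparts $W_N(\lambda)$ for the truncated algebra $\lie g\otimes\mathbb C[t]/(t^N)$ are much less understood, even for $N=2$.

Fourier, Martins and Moura \cite{FMM} studied the conjecture that $W_N(\lambda)$ is a fusion product $V(\lambda_1)*\cdots*V(\lambda_N)$ of irreducible modules whose highest weights divide $\lambda$ as evenly as possible. They proved it for multiples of a fundamental weight $\omega_i$ such that $\alpha_i$ has coefficient $1$ in the highest root. Other families of weights are considered in \cite{Fou,KL,Rav}. The underlying problem is to compute graded characters. For $N=2$ it leads to three questions.
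\begin{enumerate}[(1)]
\item In which degrees does $V(\nu)$ occur in $V(\lambda_1)*V(\lambda_2)$?
\item In which degrees does $V(\nu)$ occur in $W_2(\lambda)$?
\item Is $V(\lambda_1)*V(\lambda_2)$ defined by the evident relations, that is, does it coincide with the Chari--Venkatesh module $CV(\lambda_1,\lambda_2)$?
\end{enumerate}
A positive answer to (3) was conjectured by E.~Feigin (see \cite{Fou,FFLe}). It would imply the Schur positivity conjecture of Chari, Fourier and Sagaki \cite{CFS} for pairs of weights. Questions (1) and (3) have been treated for $\lie{sl}_2$ in \cite{FF}, in rank two in \cite{BK}, and for $\lie{sl}_n$ in \cite{FFL,Fou} when one weight is much larger than the other or the weights are of special shape. Speyer \cite{Sp} proved the ungraded Schur positivity statement in type $A$ by combinatorial methods.

We treat all types at once by means of Kostant's cascade $\cK$ of strongly orthogonal roots. Let $f=\sum_{\beta\in\cK}x_\beta^-$ and $h_\cK=\sum_{\beta\in\cK}h_\beta$. By \cite{PRV}, the multiplicity space of $V(\nu)$ in $V(\lambda_1)\otimes V(\lambda_2)$ is a subspace of a weight space of $V(\nu)$. Theorem \ref{t:fus} says that a vector $u\ne0$ of this subspace has fusion degree
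$$\lambda_1(h_\cK)-\max\{d: f^du\ne0\}.$$
This answers (1) for all $\lie g,\lambda_1,\lambda_2,\nu$ by linear algebra inside $V(\nu)$.

Theorems \ref{t:cv} and \ref{t:w} concern (3) and (2). They bound the graded multiplicities of $V(\nu)$ in $CV(\lambda_1,\lambda_2)$ and $W_2(\lambda)$ by explicit polynomials built from the weight multiplicities of $V(\nu)$. The bounds are attained in a range given by linear inequalities. For instance, in type $E_8$ we obtain the graded multiplicity of $V(\nu)$ in $W_2(\lambda)$ whenever $\lambda(h_i)\ge\nu(h_\theta)$ for $i=1,4,6,8$. This range includes the case of two comparable weights $\lambda_1,\lambda_2$, which is the one relevant to truncated Weyl modules. We do not settle (2) and (3) for all $\nu$, and for $N\ge3$ we obtain only the partial result in Corollary \ref{c:N}.

The openness of the Borel orbit of $f$ in $\lie g/\lie b$, on which everything rests, is due to Joseph \cite{Jos} and Kostant \cite{Kos}. Filtering a weight space by kernels of powers of a nilpotent element is an idea used by R.~Brylinski \cite{Bry} for the principal nilpotent. The two-factor fusion filtration is dual to the filtration by order of vanishing along the diagonal of $G/B\times G/B$, whose first step was studied by Kumar \cite{Kum}.

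Section \ref{s:main} fixes notation and states the results, and Section \ref{s:pf} proves them. Section \ref{s:more} enlarges the range by passing to Levi subalgebras and gives examples.

\section{The Main Results}\label{s:main}

Examples, and statements whose proofs come later or are quoted, end with $\diamond$.

\subsection{Truncated Weyl Modules}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite-dimensional simple complex Lie algebra and $\lie b=\lie h\oplus\lie n^+$. Let $T\subset B\subset G$ be the corresponding groups, with $G$ simply connected. Write $R^+$ for the positive roots, $\alpha_i$ and $\omega_i$ $(i\in I)$ for the simple roots and fundamental weights in Bourbaki's numbering, $P^+$ for the dominant integral weights, and $\rho=\sum_i\omega_i$. The coefficient of $\alpha_i$ in $\eta$ is $\het_i(\eta)$.

For $\alpha\in R^+$ fix an $\lie{sl}_2$-triple $x_\alpha^\pm,h_\alpha$, spanning $\lie{sl}_\alpha$, and write $x_i^\pm,h_i$ when $\alpha=\alpha_i$. Let $w_0$ be the longest element of the Weyl group and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. The highest root is $\theta$ and the highest short root is $\vartheta$, so that $h_\vartheta$ is the highest coroot. Every weight $\eta$ of the irreducible module $V(\nu)$ satisfies
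\begin{equation}\label{e:bound}
|\eta(h_\alpha)|\le\nu(h_\vartheta)\qquad\text{for all}\quad\alpha\in R^+.
\end{equation}

For a graded $\lie g$-module $M=\bigoplus_kM[k]$, set
$$[M:V(\nu)]_q=\sum_k\dim\Hom_{\lie g}(M[k],V(\nu))\,q^k.$$
Inequalities between polynomials are meant coefficientwise.

Let $\lie g[t]_N=\lie g\otimes\mathbb C[t]/(t^N)$ and $\lambda\in P^+$. The truncated Weyl module $W_N(\lambda)$ is the graded $\lie g[t]_N$-module generated by a vector $v$ of degree zero with relations
$$\lie n^+[t]v=0,\qquad (h\otimes t^r)v=\delta_{r,0}\lambda(h)v\quad(h\in\lie h),\qquad (x_i^-)^{\lambda(h_i)+1}v=0\quad(i\in I).$$
It is finite-dimensional \cite{CP}.

\subsection{Fusion Products and Chari--Venkatesh Modules}
Let $\lambda=\lambda_1+\cdots+\lambda_N$ with $\lambda_a\in P^+$, and let $v_a\in V(\lambda_a)$ be highest-weight vectors. Let $\lie g[t]$ act on $V(\lambda_1)\otimes\cdots\otimes V(\lambda_N)$ by evaluation at $N$ distinct points. Applying the elements of $U(\lie g[t])$ of $t$-degree at most $k$ to $v_1\otimes\cdots\otimes v_N$ gives an exhaustive filtration $F^k$ by $\lie g$-submodules. The associated graded module is the fusion product $V(\lambda_1)*\cdots*V(\lambda_N)$. It is a quotient of $W_N(\lambda)$, and as a $\lie g$-module it is isomorphic to the tensor product.

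For $N=2$ an affine change of $t$ moves the points to $1$ and $0$. We use these points, so that $x\otimes t$ acts as $x$ on the first factor. Let $CV(\lambda_1,\lambda_2)$ be the quotient of $W_2(\lambda)$ by the submodule generated by
\begin{equation}\label{e:cv}
(x_\alpha^-\otimes t)^{\min\{\lambda_1(h_\alpha),\lambda_2(h_\alpha)\}+1}v,\qquad\alpha\in R^+.
\end{equation}
Both $(x_\alpha^-\otimes t)^{\lambda_1(h_\alpha)+1}$ and $(x_\alpha^-\otimes(t-1))^{\lambda_2(h_\alpha)+1}$ kill $v_1\otimes v_2$. Hence there are graded epimorphisms
\begin{equation}\label{e:epi}
W_2(\lambda)\twoheadrightarrow CV(\lambda_1,\lambda_2)\twoheadrightarrow V(\lambda_1)*V(\lambda_2).
\end{equation}
Feigin's conjecture states that the second is injective.

Following \cite{CFS}, write $(\mu_1,\mu_2)\preceq(\lambda_1,\lambda_2)$ if the two pairs have the same sum and
$$\min\{\mu_1(h_\alpha),\mu_2(h_\alpha)\}\le\min\{\lambda_1(h_\alpha),\lambda_2(h_\alpha)\}\qquad\text{for all}\quad\alpha\in R^+.$$
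For $N=2$, the conjecture studied in \cite{FMM} states that the composite \eqref{e:epi} is injective if $(\lambda_1,\lambda_2)$ is maximal and $\sum_i\lambda(h_i)\ge2$.

\subsection{Kostant's Cascade}
The cascade of an irreducible root system consists of its highest root together with the cascades of the irreducible components of the subsystem orthogonal to that root. Let $\cK\subset R^+$ be the cascade of $\lie g$ and set
$$f=\sum_{\beta\in\cK}x_\beta^-,\qquad h_\cK=\sum_{\beta\in\cK}h_\beta.$$
Write $\bar x$ for the image of $x\in\lie g$ in $\lie g/\lie b\cong(\lie n^+)^*$. We use the following facts from \cite{Kos} (see also \cite{Jos}).

\begin{thm}\label{t:kos}\hfill
\begin{enumerate}[(a)]
\item The subalgebras $\lie{sl}_\beta$, $\beta\in\cK$, commute with each other, and $w_0$ is the product of the reflections $s_\beta$, $\beta\in\cK$.
\item The orbit $B\bar f$ is open and dense in $\lie g/\lie b$.
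\item The stabilizer of $\bar f$ in $B$ is generated by $\bigcap_{\beta\in\cK}\ker\beta\subset T$ and the root subgroups $\exp(\mathbb Cx_\beta^+)$, $\beta\in\cK$.\endd
\end{enumerate}
\end{thm}

Our hypotheses will involve only the nodes in
$$I'=\{i\in I:\alpha_i\notin\cK\}.$$
For example, $I'$ is $\{2\}$ in types $D_4$ and $G_2$, $\{1,3,4\}$ in type $F_4$, $I\setminus\{4\}$ in type $E_6$, $\{1,4,6\}$ in type $E_7$, and $\{1,4,6,8\}$ in type $E_8$.

For $\bk=(k_\beta)\in\mathbb Z^\cK$, put $|\bk|=\sum k_\beta$ and $\beta_\bk=\sum k_\beta\beta$. We order such tuples componentwise. The roots in $\cK$ are orthogonal, so $\beta_\bk$ determines $\bk$. Define
$$V(\nu)_\eta^+=\{u\in V(\nu)_\eta: x_\beta^+u=0\ \text{for all}\ \beta\in\cK\},\qquad b_\nu(\eta)=\dim V(\nu)_\eta^+.$$
By $\lie{sl}_2$-theory, $b_\nu(\eta)=0$ unless $\eta(h_\beta)\ge0$ for all $\beta\in\cK$, and in that case
\begin{equation}\label{e:b}
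b_\nu(\eta)=\sum_{\bk\in\{0,1\}^\cK}(-1)^{|\bk|}\dim V(\nu)_{\eta+\beta_\bk}.
\end{equation}
Finally, for $\bm\in\mathbb Z^\cK_{\ge0}$, set
\begin{equation}\label{e:B}
B^\bm_{\lambda,\nu}(q)=\sum_{0\le\bk\le\bm}b_\nu(\lambda-\beta_\bk)\,q^{|\bk|}.
\end{equation}

\subsection{The Grading of a Two-Factor Fusion Product}
Let $v_2'\in V(\lambda_2)$ be a lowest-weight vector and put
$$Z^\nu_{\lambda_1,\lambda_2}=\{u\in V(\nu)_{\lambda_1+w_0\lambda_2}:(x_i^-)^{\lambda_1(h_i)+1}u=0\ \text{for all}\ i\in I\}.$$
The theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} states that
\begin{equation}\label{e:prv}
\Hom_{\lie g}(V(\lambda_1)\otimes V(\lambda_2),V(\nu))\longrightarrow Z^\nu_{\lambda_1,\lambda_2},\qquad\phi\mapsto\phi(v_1\otimes v_2'),
\end{equation}
is an isomorphism. Our first result is its graded form.

\begin{thm}\label{t:fus}
Let $\lambda_1,\lambda_2,\nu\in P^+$. For $d\ge0$ put $Z_d=Z^\nu_{\lambda_1,\lambda_2}\cap\ker f^{d+1}$, and put $Z_d=0$ for $d<0$. Then \eqref{e:prv} identifies the homomorphisms vanishing on $F^{k-1}$ with $Z_{\lambda_1(h_\cK)-k}$. Consequently,
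$$[V(\lambda_1)*V(\lambda_2):V(\nu)]_q=\sum_{d\ge0}\dim(Z_d/Z_{d-1})\,q^{\lambda_1(h_\cK)-d}.$$
\endd
\end{thm}

\subsection{Multiplicity Formulas}

\begin{thm}\label{t:cv}
Let $\lambda_1,\lambda_2,\nu\in P^+$, $\lambda=\lambda_1+\lambda_2$, and $m_\beta=\min\{\lambda_1(h_\beta),\lambda_2(h_\beta)\}$ for $\beta\in\cK$. Then
$$[V(\lambda_1)*V(\lambda_2):V(\nu)]_q\le[CV(\lambda_1,\lambda_2):V(\nu)]_q\le B^\bm_{\lambda,\nu}(q).$$
Both inequalities are equalities if
\begin{equation}\label{e:stable}
\lambda_1(h_i)+\lambda_2(h_{i^*})\ge\nu(h_\vartheta)\qquad\text{for all}\quad i\in I'.
\end{equation}
In that case $CV(\lambda_1,\lambda_2)\to V(\lambda_1)*V(\lambda_2)$ is an isomorphism on the isotypic components of type $V(\nu)$.\endd
\end{thm}

The next theorem involves no decomposition of $\lambda$.

\begin{thm}\label{t:w}
Let $\lambda,\nu\in P^+$ and $m_\beta=\lfloor\lambda(h_\beta)/2\rfloor$ for $\beta\in\cK$. Then
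$$[W_2(\lambda):V(\nu)]_q\le B^\bm_{\lambda,\nu}(q),$$
with equality if
\begin{equation}\label{e:stablew}
\lambda(h_i)+\lambda(h_{i^*})\ge2\nu(h_\vartheta)\qquad\text{for all}\quad i\in I'.
\end{equation}
\endd
\end{thm}

We record three consequences. The first has no hypothesis on the weights.

\begin{cor}\label{c:top}
The largest degree occurring in $CV(\lambda_1,\lambda_2)$, and also in $V(\lambda_1)*V(\lambda_2)$, is
$\sum_{\beta\in\cK}\min\{\lambda_1(h_\beta),\lambda_2(h_\beta)\}$.
The irreducible module with extremal weight $\lambda_1+w_0\lambda_2$ occurs in this degree.\endd
\end{cor}

When $\lambda_2\gg\lambda_1$, this number is the top degree of the PBW graded module of $V(\lambda_1)$, which was computed in \cite{BBDF}.

\begin{cor}\label{c:schur}
If $(\mu_1,\mu_2)\preceq(\lambda_1,\lambda_2)$ and $(\lambda_1,\lambda_2,\nu)$ satisfies \eqref{e:stable}, then
$$[V(\mu_1)*V(\mu_2):V(\nu)]_q\le[V(\lambda_1)*V(\lambda_2):V(\nu)]_q.$$
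\endd
\end{cor}

The last one shows that, in our range, the conjecture on truncated Weyl modules is decided by the roots of the cascade.

\begin{cor}\label{c:crit}
Let $\lambda_1,\lambda_2\in P^+$ and $\lambda=\lambda_1+\lambda_2$.
\begin{enumerate}[(a)]
\item If $|(\lambda_1-\lambda_2)(h_\beta)|\le1$ for all $\beta\in\cK$, then the kernel of $W_2(\lambda)\to V(\lambda_1)*V(\lambda_2)$ contains no $V(\nu)$ satisfying \eqref{e:stable}.
\item Otherwise, $W_2(\lambda+2c\rho)\to V(\lambda_1+c\rho)*V(\lambda_2+c\rho)$ is not injective for any sufficiently large integer $c$.\endd
\end{enumerate}
\end{cor}

\section{Proofs}\label{s:pf}

\subsection{The Cascade Subalgebra}\label{ss:s}
By Theorem \ref{t:kos}(a),
$$\lie s=\lie h+\sum_{\beta\in\cK}\lie{sl}_\beta$$
is a reductive subalgebra whose derived algebra is a product of copies of $\lie{sl}_2$. For a weight $\eta$ with all $\eta(h_\beta)\ge0$, let $L(\eta)$ be the simple $\lie s$-module of highest weight $\eta$. Its multiplicity in $V(\nu)$ is $b_\nu(\eta)$. Put $x^\bk=\prod_\beta(x_\beta^-)^{k_\beta}$. Applying the monomials $x^{\mathbf j}$ with $0\le j_\beta\le\eta(h_\beta)$ to a highest-weight vector gives a basis of $L(\eta)$ whose elements have distinct weights.

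Fix $\lambda_1,\lambda_2\in P^+$ and write
$$\lambda=\lambda_1+\lambda_2,\qquad\gamma=\lambda_1+w_0\lambda_2,\qquad m_\beta=\min\{\lambda_1(h_\beta),\lambda_2(h_\beta)\}.$$
Theorem \ref{t:kos}(a) gives $\gamma=\lambda-\sum_\beta\lambda_2(h_\beta)\beta$ and $v_2'\in U(\lie s)v_2$.

\begin{lem}\label{l:string}
Let $0\le\bk\le\bm$. The weight space $L(\lambda-\beta_\bk)_\gamma$ is one-dimensional. If $u$ spans it, then $x^{\mathbf j}u\ne0$ if and only if $j_\beta\le\lambda_1(h_\beta)-k_\beta$ for all $\beta$. Hence $f^du\ne0$ if and only if $d\le\lambda_1(h_\cK)-|\bk|$.
\end{lem}

\begin{proof}
For $\lie{sl}_\beta$ the highest weight is $(\lambda_1(h_\beta)-k_\beta)+(\lambda_2(h_\beta)-k_\beta)$, and both summands are nonnegative. The weight $\gamma$ is reached after $\lambda_2(h_\beta)-k_\beta$ applications of $x_\beta^-$, which proves the first two claims. The last one follows because $f^d$ is a combination with nonzero coefficients of the $x^{\mathbf j}$ with $|\mathbf j|=d$, and these have distinct weights.
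\end{proof}

Let $E=U(\lie s)v_1\otimes U(\lie s)v_2\subset V(\lambda_1)\otimes V(\lambda_2)$. By the Clebsch--Gordan rule,
$$E=\bigoplus_{0\le\bk\le\bm}E_\bk,\qquad E_\bk\cong L(\lambda-\beta_\bk).$$
Let $p_\bk$ be the projection onto $E_\bk$.

\begin{lem}\label{l:cg}
Let $0\le\bk\le\bm$.
\begin{enumerate}[(a)]
\item $p_\bk(x^{\mathbf j}v_1\otimes v_2)=0$ unless $\mathbf j\ge\bk$, and $p_\bk(x^\bk v_1\otimes v_2)\ne0$.
\item $p_\bk(v_1\otimes v_2')\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The vanishing in (a) holds for weight reasons. Modulo $\sum_\beta x_\beta^-E$, every lowering operator can be moved from the second tensor factor to the first. So $E/\sum_\beta x_\beta^-E$ is spanned by the vectors $x^{\mathbf j}v_1\otimes v_2$. It surjects onto $E_\bk/\sum_\beta x_\beta^-E_\bk$, which is a line of weight $\lambda-\beta_\bk$, and only $\mathbf j=\bk$ gives this weight. This proves (a). Part (b) holds because the tensor product of a highest-weight and a lowest-weight vector generates $E$.
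\end{proof}

\subsection{Truncated Weyl Modules and Equivariant Polynomials}
Let $\mathcal P_k(\lambda,\nu)$ be the space of homogeneous polynomial maps $\sigma:\lie g/\lie b\to V(\nu)$ of degree $k$ such that
\begin{equation}\label{e:equiv}
\sigma(b\bar x)=\lambda(b)^{-1}\,b\,\sigma(\bar x)\qquad\text{for all}\quad b\in B,\ x\in\lie g.
\end{equation}

\begin{lem}\label{l:symbol}
The formula $\sigma_\psi(\bar x)=\psi((x\otimes t)^kv)$ defines an isomorphism
$$\Hom_{\lie g}(W_2(\lambda)[k],V(\nu))\longrightarrow\mathcal P_k(\lambda,\nu),\qquad\psi\mapsto\sigma_\psi.$$
\end{lem}

\begin{proof}
Let $M$ be the module defined like $W_2(\lambda)$, but without the relations $(x_i^-)^{\lambda(h_i)+1}v=0$. The ideal $\lie g\otimes t$ of $\lie g[t]_2$ is abelian, so the PBW theorem gives
$$M[k]\cong U(\lie g)\otimes_{U(\lie b)}\bigl(S^k(\lie g/\lie b)\otimes\mathbb C_\lambda\bigr).$$
By Frobenius reciprocity, the stated formula identifies $\Hom_{\lie g}(M[k],V(\nu))$ with $\mathcal P_k(\lambda,\nu)$.

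It remains to see that every such $\psi$ factors through $W_2(\lambda)[k]$. The map
$$M[0]\to\Hom_{\mathbb C}(S^k(\lie g\otimes t),V(\nu)),\qquad w\mapsto\bigl(y\mapsto\psi(yw)\bigr),$$
is a $\lie g$-homomorphism into a finite-dimensional module, so it kills each $(x_i^-)^{\lambda(h_i)+1}v$. Thus $\psi$ vanishes on $\sum_iU(\lie g)S^k(\lie g\otimes t)(x_i^-)^{\lambda(h_i)+1}v$, which is the kernel of $M[k]\to W_2(\lambda)[k]$.
\end{proof}

Put $X^\bk=\prod_\beta(x_\beta^-\otimes t)^{k_\beta}$ and
$$\Sigma_k(\lambda,\nu)=\bigoplus_{\bk\ge0,\ |\bk|=k}V(\nu)^+_{\lambda-\beta_\bk}.$$

\begin{prop}\label{p:ev}
Evaluation at $\bar f$ is an injective map $\mathcal P_k(\lambda,\nu)\to\Sigma_k(\lambda,\nu)$. The component of $\sigma_\psi(\bar f)$ of weight $\lambda-\beta_\bk$ is a positive integer multiple of $\psi(X^\bk v)$.
\end{prop}

\begin{proof}
The second claim is the multinomial expansion of $(f\otimes t)^k$. For $\beta,\beta'\in\cK$ we have $[x_\beta^+,x_{\beta'}^-\otimes t]=\delta_{\beta,\beta'}\,h_\beta\otimes t$. This element commutes with $\lie g\otimes t$ and kills $v$. Hence $x_\beta^+X^\bk v=0$, and so $\sigma_\psi(\bar f)\in\Sigma_k(\lambda,\nu)$. If $\sigma(\bar f)=0$, then $\sigma$ vanishes on $B\bar f$ by \eqref{e:equiv}, and $\sigma=0$ by Theorem \ref{t:kos}(b).
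\end{proof}

\subsection{Proof of Theorem \ref{t:fus}}
Let $\phi:V(\lambda_1)\otimes V(\lambda_2)\to V(\nu)$ be a nonzero $\lie g$-homomorphism, and let $\ord\phi$ be the least $k$ with $\phi(F^k)\ne0$. We first claim that
\begin{equation}\label{e:ord}
\ord\phi=\min\{|\bk|:\phi(x^\bk v_1\otimes v_2)\ne0\}.
\end{equation}
Since $x^\bk v_1\otimes v_2=X^\bk(v_1\otimes v_2)\in F^{|\bk|}$, the map $\phi$ kills this vector when $|\bk|<\ord\phi$. For $k=\ord\phi$, it induces a nonzero homomorphism on $F^k/F^{k-1}$. By \eqref{e:epi} this gives a nonzero $\psi:W_2(\lambda)[k]\to V(\nu)$, and $\psi(X^\bk v)=\phi(x^\bk v_1\otimes v_2)$ when $|\bk|=k$. One of these vectors is nonzero by Proposition \ref{p:ev}, which proves \eqref{e:ord}.

Let $S=\{\bk:\phi(E_\bk)\ne0\}$. The $\lie s$-modules $E_\bk$ are simple and pairwise nonisomorphic. Hence $\phi$ kills $w\in E$ if and only if $p_\bk(w)=0$ for all $\bk\in S$. From \eqref{e:ord} and Lemma \ref{l:cg}(a) we get
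$$\ord\phi=\min\{|\bk|:\bk\in S\}.$$
Now put $u=\phi(v_1\otimes v_2')$. As $f\in\lie s$, we have $f^du\ne0$ if and only if $f^dp_\bk(v_1\otimes v_2')\ne0$ for some $\bk\in S$. Lemmas \ref{l:cg}(b) and \ref{l:string} then give
$$f^du\ne0\quad\Longleftrightarrow\quad d\le\lambda_1(h_\cK)-\ord\phi.$$
Therefore $\phi(F^{k-1})=0$ if and only if $u\in Z_{\lambda_1(h_\cK)-k}$. By complete reducibility, $\Hom_{\lie g}(F^k/F^{k-1},V(\nu))$ is the quotient of $\{\phi:\phi(F^{k-1})=0\}$ by $\{\phi:\phi(F^k)=0\}$. The formula follows.\qed

\subsection{Proof of Theorem \ref{t:cv}}
The first inequality follows from \eqref{e:epi}. Suppose that $\psi:W_2(\lambda)[k]\to V(\nu)$ factors through $CV(\lambda_1,\lambda_2)$. By \eqref{e:cv}, $\psi(X^\bk v)=0$ unless $\bk\le\bm$. Proposition \ref{p:ev} therefore embeds the space of such $\psi$ in the sum of the spaces $V(\nu)^+_{\lambda-\beta_\bk}$ with $0\le\bk\le\bm$ and $|\bk|=k$. This is the second inequality.

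Assume \eqref{e:stable}. The inequalities are coefficientwise, so it is enough to compare the outer terms at $q=1$. By \eqref{e:prv}, we must show that $\dim Z^\nu_{\lambda_1,\lambda_2}\ge B^\bm_{\lambda,\nu}(1)$.

Let $Y\subset V(\nu)$ be the sum of the $\lie s$-isotypic components of types $L(\lambda-\beta_\bk)$, $0\le\bk\le\bm$. By Lemma \ref{l:string}, $\dim Y_\gamma=B^\bm_{\lambda,\nu}(1)$. We check that $(x_i^-)^{\lambda_1(h_i)+1}Y_\gamma=0$ for every $i$. If $\alpha_i\in\cK$, this follows from Lemma \ref{l:string}, because $k_{\alpha_i}\ge0$. If $i\in I'$, then
$$\bigl(\gamma-(\lambda_1(h_i)+1)\alpha_i\bigr)(h_i)=-\lambda_1(h_i)-\lambda_2(h_{i^*})-2<-\nu(h_\vartheta).$$
By \eqref{e:bound}, $\gamma-(\lambda_1(h_i)+1)\alpha_i$ is not a weight of $V(\nu)$. Thus $Y_\gamma\subset Z^\nu_{\lambda_1,\lambda_2}$.\qed

\subsection{Proof of Theorem \ref{t:w}}
The space $V(\nu)^+_{\lambda-\beta_\bk}$ is zero unless $2k_\beta\le\lambda(h_\beta)$ for all $\beta$. So, with $\bm$ as in the theorem,
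$$B^\bm_{\lambda,\nu}(q)=\sum_k\dim\Sigma_k(\lambda,\nu)\,q^k.$$
The inequality now follows from Lemma \ref{l:symbol} and Proposition \ref{p:ev}. Assume \eqref{e:stablew}. We must show that evaluation $\mathcal P_k(\lambda,\nu)\to\Sigma_k(\lambda,\nu)$ is onto.

First consider $(2\lambda,2\nu)$. Condition \eqref{e:stablew} is exactly \eqref{e:stable} for the triple $(\lambda,\lambda,2\nu)$. By Theorem \ref{t:cv},
$$[V(\lambda)*V(\lambda):V(2\nu)]_q=\sum_j\dim\Sigma_j(2\lambda,2\nu)\,q^j.$$
Since this fusion product is a quotient of $W_2(2\lambda)$, evaluation
\begin{equation}\label{e:double}
\mathcal P_j(2\lambda,2\nu)\to\Sigma_j(2\lambda,2\nu)\quad\text{is bijective for every }j.
\end{equation}

We pass to $(\lambda,\nu)$ by extracting a square root. Let $u\in\Sigma_k(\lambda,\nu)$. By Theorem \ref{t:kos}(c), every $b$ in the stabilizer of $\bar f$ satisfies $bu=\lambda(b)u$. Hence
$$\sigma(b\bar f)=\lambda(b)^{-1}bu$$
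is a well-defined regular map on the open orbit $B\bar f$, and it satisfies \eqref{e:equiv} there. Given $s\in\mathbb C^\times$, choose $\tau\in T$ with $\beta(\tau)=s^{-1}$ for all $\beta\in\cK$. Then $\tau\bar f=s\bar f$ and $\lambda(\tau)^{-1}\tau u=s^ku$, so $\sigma$ is homogeneous of degree $k$. It remains to prove that the rational map $\sigma$ has no poles on $\lie g/\lie b$.

Let $\pi:V(\nu)\otimes V(\nu)\to V(2\nu)$ be the Cartan projection. Under the Borel--Weil theorem it is multiplication of sections on the irreducible variety $G/B$. Hence
\begin{equation}\label{e:square}
\pi(w\otimes w)\ne0\qquad\text{for all}\quad w\ne0.
\end{equation}
The vector $\pi(u\otimes u)$ lies in $\Sigma_{2k}(2\lambda,2\nu)$. By \eqref{e:double}, it equals $\tilde\sigma(\bar f)$ for some polynomial map $\tilde\sigma\in\mathcal P_{2k}(2\lambda,2\nu)$. By equivariance, $\tilde\sigma=\pi(\sigma\otimes\sigma)$ on $B\bar f$.

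Suppose that $\sigma$ has a pole of order $r>0$ along the hypersurface defined by an irreducible polynomial $g$. Then $g^r\sigma$ is regular and nonzero at a general point of this hypersurface. By \eqref{e:square}, $g^{2r}\tilde\sigma=\pi(g^r\sigma\otimes g^r\sigma)$ is nonzero at that point. This is impossible because $\tilde\sigma$ is a polynomial. So $\sigma\in\mathcal P_k(\lambda,\nu)$, and $\sigma(\bar f)=u$.\qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{c:top}]
Use the notation of Section \ref{ss:s}. Theorem \ref{t:cv} shows that no degree exceeds $|\bm|$. Let $\nu$ be the dominant conjugate of $\gamma$ and let $u$ span $V(\nu)_\gamma$. Since $u$ is extremal, $(x_\alpha^-)^ju\ne0$ if and only if $j\le\max\{0,\gamma(h_\alpha)\}$. As $\gamma(h_i)\le\lambda_1(h_i)$, we get $u\in Z^\nu_{\lambda_1,\lambda_2}$. Also $f^{d+1}u=0$ for
$$d=\sum_\beta\max\{0,(\lambda_1-\lambda_2)(h_\beta)\}=\lambda_1(h_\cK)-|\bm|.$$
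By Theorem \ref{t:fus}, $V(\nu)$ occurs in the fusion product in degree at least $|\bm|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:schur}]
The polynomial $B^\bm_{\lambda,\nu}(q)$ increases with $\bm$. Apply the upper bound of Theorem \ref{t:cv} to $(\mu_1,\mu_2)$ and the equality to $(\lambda_1,\lambda_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:crit}]
Put $m_\beta=\lfloor\lambda(h_\beta)/2\rfloor$. In case (a) this equals $\min\{\lambda_1(h_\beta),\lambda_2(h_\beta)\}$ for all $\beta\in\cK$. By Theorem \ref{t:cv}, the fusion product then attains the upper bound of Theorem \ref{t:w}.

In case (b), let $\eta=\lambda-\beta_\bm$ and let $\nu$ be its dominant conjugate. All $\eta(h_\beta)$ lie in $\{0,1\}$, so $b_\nu(\eta)=1$. Since $2\rho=\rho-w_0\rho=\sum_\beta\rho(h_\beta)\beta$, replacing $\lambda$ by $\lambda+2c\rho$ does not change $\eta$. For large $c$, Theorem \ref{t:w} shows that $W_2(\lambda+2c\rho)$ is nonzero in degree $|\bm|+c\rho(h_\cK)$. By Corollary \ref{c:top}, this exceeds the top degree of the fusion product.
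\end{proof}

\section{Further Results}\label{s:more}

\subsection{Passage to Levi Subalgebras}
Let $J\subset I$ and let $\lie g=\lie u^-\oplus\lie l\oplus\lie u^+$ be the corresponding decomposition, with $\lie h\subset\lie l$. Write $R_J^+$, $\cK_J$ and $V_J(\nu)$ for the positive roots, the cascade and the irreducible modules of $\lie l$. For a graded quotient $M$ of $W_N(\lambda)$, put $M_J=U(\lie l[t])v$. This is the sum of the weight spaces of $M$ with weights in $\lambda-\sum_{j\in J}\mathbb Z_{\ge0}\alpha_j$. In particular,
$$(V(\lambda_1)*\cdots*V(\lambda_N))_J=V_J(\lambda_1)*\cdots*V_J(\lambda_N).$$
Set $\lie a=\bigoplus_{0<r<N}\lie u^-\otimes t^r\subset\lie g[t]_N$.

\begin{prop}\label{p:levi}
For every graded quotient $M$ of $W_N(\lambda)$ and every $\nu\in P^+$,
$$[M:V(\nu)]_q\le[S(\lie a)\otimes M_J:V_J(\nu)]_q.$$
Equality holds if $M=V(\lambda_1)*\cdots*V(\lambda_N)$ and
\begin{equation}\label{e:out}
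\het_i(\lambda-\nu)\le\lambda_a(h_i)\qquad\text{for all}\quad i\notin J,\ 1\le a\le N.
\end{equation}
\end{prop}

\begin{proof}
The PBW theorem gives $M=U(\lie u^-)U(\lie a)M_J$. So $M/\lie u^-M$ is a graded $\lie l$-module quotient of $U(\lie a)\otimes M_J\cong S(\lie a)\otimes M_J$. The inequality follows because $V(\nu)/\lie u^-V(\nu)\cong V_J(\nu)$.

It suffices to prove the equality at $q=1$. The kernel of the map from the parabolic Verma module onto $V(\lambda_a)$ is generated by the singular vectors $(x_i^-)^{\lambda_a(h_i)+1}v_a$, $i\notin J$. Under \eqref{e:out}, the characters of $\bigotimes_aV(\lambda_a)$ and $\bigotimes_a\bigl(S(\lie u^-)\otimes V_J(\lambda_a)\bigr)$ therefore agree at all weights $\ge\nu$.

The multiplicity of $V(\nu)$ in $M$ is the coefficient of $e^\nu$ in $\ch M\cdot\prod_{\alpha\in R^+}(1-e^{-\alpha})$, which involves only such weights. The factors with $\alpha\notin R_J^+$ cancel one copy of $\ch S(\lie u^-)$. What remains is the multiplicity of $V_J(\nu)$ in $S(\lie u^-)^{\otimes(N-1)}\otimes\bigotimes_aV_J(\lambda_a)$.
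\end{proof}

\begin{thm}\label{t:levi}
Let $N=2$, assume \eqref{e:out}, and put $d=\sum_{i\notin J}\het_i(\lambda-\nu)$. Suppose that
$$2\lambda_a(h_j)\ge\nu(h_\alpha)+3d$$
for $a=1,2$, all $\alpha\in R_J^+$, and all $j\in J$ with $\alpha_j\notin\cK_J$. Then $CV(\lambda_1,\lambda_2)\to V(\lambda_1)*V(\lambda_2)$ is an isomorphism on the isotypic components of type $V(\nu)$. Moreover, the inequality of Corollary \ref{c:schur} holds for all $(\mu_1,\mu_2)\preceq(\lambda_1,\lambda_2)$.
\end{thm}

\begin{proof}
Let $M=CV(\lambda_1,\lambda_2)$ and $M'=V(\lambda_1)*V(\lambda_2)$. The right side of Proposition \ref{p:levi} depends only on the graded multiplicities in $M_J$ of the constituents $V_J(\nu')$ of $V_J(\nu)\otimes S^k(\lie u^+)$ with $k\le d$. Each such $\nu'$ is the sum of $\nu$ and $k$ roots, so $\nu'(h_\alpha)\le\nu(h_\alpha)+3d$ for $\alpha\in R_J^+$. Hence \eqref{e:stable} holds for $\nu'$ in every simple factor of $\lie l$.

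Now $M_J$ is a quotient of the tensor product of the Chari--Venkatesh modules of these factors, and $M_J'$ is the tensor product of their fusion products. By Theorem \ref{t:cv}, $V_J(\nu')$ has the same graded multiplicity in $M_J$ and $M_J'$. Proposition \ref{p:levi} gives $[M:V(\nu)]_q\le[M':V(\nu)]_q$, which proves the first claim. The second follows because $V(\mu_1)*V(\mu_2)$ is a quotient of $M$.
\end{proof}

Let $w_J$ be the longest element of the Weyl group of $\lie l$. If $\mu$ is regular, all the inequalities assumed in Theorem \ref{t:levi} are strict at $(\lambda_1,\lambda_2,\nu)=(\mu,\mu,\mu+w_J\mu)$. The theorem therefore covers the dominant triples in a conical neighborhood of each of these $2^{|I|}$ points.

For arbitrary $N$ we can use the case of $\lie{sl}_2$, where $W_N(\lambda)\cong V(\lambda_1)*\cdots*V(\lambda_N)$ whenever the $\lambda_a$ differ by at most $1$ (\cite[Theorem 5]{CV}, \cite[Theorem 4.3]{KL}).

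\begin{cor}\label{c:N}
Suppose that no two nodes of $J$ are adjacent, that $|(\lambda_a-\lambda_b)(h_j)|\le1$ for all $a,b$ and $j\in J$, and that \eqref{e:out} holds. Then $W_N(\lambda)\to V(\lambda_1)*\cdots*V(\lambda_N)$ is an isomorphism on the isotypic components of type $V(\nu)$, for every choice of distinct evaluation points.
\end{cor}

\begin{proof}
The module $W_N(\lambda)_J$ is a quotient of a tensor product of truncated Weyl modules for $\lie{sl}_2$. So its dimension is at most $\prod_a\dim V_J(\lambda_a)$, and it coincides with $V_J(\lambda_1)*\cdots*V_J(\lambda_N)$. Now apply Proposition \ref{p:levi}.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $\lie g$ be of type $E_8$. Then $|\cK|=8$ and
$$h_\cK=4h_1+8h_2+10h_3+14h_4+12h_5+8h_6+6h_7+2h_8.$$
Take $\mu$ regular and $\lambda=2\mu=\sum_\beta\mu(h_\beta)\beta$. Condition \eqref{e:stablew} holds for $\nu=\theta$ and for $\nu=\omega_1$.

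The weights of $V(\omega_1)$ in $\mathbb Z_{\ge0}\cK$ are $0$, the roots $\beta\in\cK$, and the sums $\beta+\beta'$ of two distinct such roots. Their multiplicities are $35$, $7$ and $1$. By \eqref{e:b}, the corresponding values of $b_{\omega_1}$ are $7$, $0$ and $1$. Similarly, $b_\theta(0)=0$ and $b_\theta(\beta)=1$. Hence
$$[W_2(2\mu):V(\theta)]_q=8q^{\mu(h_\cK)-1},\qquad[W_2(2\mu):V(\omega_1)]_q=7q^{\mu(h_\cK)}+28q^{\mu(h_\cK)-2}.$$
The same formulas hold for $V(\mu)*V(\mu)$.\endd
\end{ex}

\begin{ex}
Let $\lie g$ be of type $D_4$, $E_7$ or $E_8$, so that $w_0=-1$. Take $\lambda=2\mu+\theta$ with $\mu(h_i)\ge\nu(h_\theta)$ for all $i$. Theorem \ref{t:w} gives
$$[W_2(\lambda):V(\nu)]_q=\sum_{\mathbf j\ge0}b_\nu(\beta_{\mathbf j})\,q^{\mu(h_\cK)+1-|\mathbf j|}.$$
At $q=1$ this is $\dim V(\nu)_0$, whereas the multiplicity of $V(\nu)$ in $V(\mu+\theta)\otimes V(\mu)$ is $\dim V(\nu)_\theta$. In particular $W_2(\lambda)$ contains the trivial module. No $V(\lambda_1)\otimes V(\lambda_2)$ with $\lambda_1+\lambda_2=\lambda$ does, because $\lambda$ is not twice a weight. So Theorem \ref{t:w} computes multiplicities that no fusion product of two irreducible modules accounts for.\endd
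\end{ex}

\subsection{Final Remarks}
The restriction to two factors is essential to our method: $B$ has an open orbit on $\lie g/\lie b$, but for dimension reasons it has none on $(\lie g/\lie b)^{N-1}$ when $N\ge3$ and the rank is at least two.

Schur positivity also behaves differently for three factors. For $\lie{sl}_3$, the triple $(2\omega_1+\omega_2,\,2\omega_2,\,\omega_1)$ and its dual take the same multiset of values on each coroot. Each therefore precedes the other in the preorder of \cite{CFS} on triples. The tensor product attached to the first triple is
$$\bigl(V(2\omega_1+\omega_2)\otimes V(\omega_1+2\omega_2)\bigr)\oplus V(2\theta)\oplus V(\theta)\oplus V(3\omega_1).$$
This module is not self-dual, so neither of the two tensor products embeds in the other.

\end{document}
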